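\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
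\newcommand{\Rbar}{\overline{R}}
\newcommand{\one}{\underline{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}

\title{Tangent spaces and the Serre weight conjecture for $U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F80}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le, Le Hung, Levin and Morra that Herzig's Serre weight conjecture holds for definite unitary groups in three variables, when $p$ is totally split and the Galois representation is semisimple and $8$-generic above $p$. Both inclusions are proved, and the restriction to reachable weights is removed. The deformation rings that are needed come from a bound on the tangent space and a single relation $XY=p$. Both are read off from the Frobenius matrix of a Kisin module, with no normal form.
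\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$. The weight part of Serre's conjecture asks in which weights an automorphic mod $p$ Galois representation $\rbar$ occurs. When $\rbar$ is tamely ramified above $p$, Herzig \cite{Her} proposed an explicit answer $W^?(\rbar)$. For a generic three-dimensional representation of $G_{\Q_p}$ his recipe gives nine weights. Six of them are called \emph{obvious}, and the other three are the \emph{shadows}.

For forms of $U(3)$, the locally irreducible case was settled in \cite{EGH} by weight cycling. The obvious weights were obtained in \cite{BLGG} from automorphy lifting theorems, starting from one modular weight in the lower alcove. The general generic case is the main theorem of Le, Le Hung, Levin and Morra \cite[Theorems 1.2 and 7.8]{LLLM18}. It has since been extended in several directions \cite{LLLM20, LLLM23, LLLM24, LLMPQ}. These proofs put coordinates on a moduli space of Kisin modules and impose the monodromy condition on the universal family. More recently, Bartlett, Le Hung and Levin \cite{BLL} removed all genericity hypotheses from a version of the conjecture phrased through Breuil--M\'ezard cycles, by resolving spaces of crystalline representations.

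In this paper we reprove the theorem of \cite{LLLM18} without any moduli of Kisin modules.

\medskip
\paragraph{\emph{\textbf{Local results.}}}
Let $\rhobar:G_{\Q_p}\to\GL_3(\F)$ be semisimple and $8$-generic (Definition \ref{defn:generic}). Its nine predicted weights are the vertices of a graph, namely a hexagon of obvious weights with three shadows attached. Each edge is a tame inertial type $\tau$ whose associated $\GL_3(\F_p)$-representation contains exactly those two predicted weights. Let $R^\tau$ be the framed potentially crystalline deformation ring of $\rhobar$ of type $\tau$ and Hodge--Tate weights $(2,1,0)$.

\begin{thm}\label{thm:introlocal}
If $\tau$ is an edge and $R^\tau\neq0$, then
\[
R^\tau\cong\cO[\![X,Y,t_1,\dots,t_{11}]\!]/(XY-p).
\]
\end{thm}

This presentation is due to \cite{LLLM18}, and was extended to $\GL_n$ in \cite{LLMPQ}. We prove it by bounding the tangent space of $R^\tau/\varpi$ by $13$ and exhibiting $X$ and $Y$. Since $R^\tau$ has dimension $13$, there is no room for another relation. For an edge of the hexagon, $XY=p$ is the determinant of Frobenius. For an edge ending in a shadow, it is one matrix entry of the equation saying that Frobenius is horizontal.

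\medskip
\paragraph{\emph{\textbf{Global applications.}}}
Let $F$ be a CM field in which $p$ splits completely. Write $W(\rbar)$ for the set of Serre weights in which $\rbar$ is automorphic on a definite unitary group in three variables; the setup is recalled in \S\ref{sec:setup}.

\begin{thm}\label{thm:main}
Let $\rbar:G_F\to\GL_3(\F)$ be automorphic and satisfy the Taylor--Wiles conditions. Suppose that $\rbar|_{G_{F_w}}$ is semisimple and $8$-generic for every $w\mid p$. Then
\[
W(\rbar)=W^?(\rbar).
\]
\end{thm}

The statement in \cite{LLLM18} assumes in addition that $\rbar$ has split ramification and a \emph{reachable} modular weight, and it determines the reachable modular weights only. It follows from Theorem \ref{thm:main} by Remark \ref{rmk:reachable}. We do not reprove the other presentations of deformation rings in \cite{LLLM18}, nor the automorphy lifting theorem proved there.

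We quote four things: Jantzen's formula, Kisin's basic results \cite{Kis06, Kis08}, a lemma on the cohomology of characters from \cite{GLS}, and the standard global theory (local--global compatibility and patching). No result of \cite{LLLM18} is used. Gauge bases, local models, $p$-saturation, base change of types, minimal patching and Hilbert--Samuel multiplicities do not appear. Neither do the results of \cite{BLGG} or the weight elimination theorems on which \cite{LLLM18} relies.

Several ideas are borrowed. The use of types with two predicted weights, and of a type with four to move away from a shadow, comes from \cite[\S7]{LLLM18}. The approximation of the monodromy operator comes from \cite[\S5]{LLLM18}, and we state it in a form close to that of \cite{LLLM23}. Our labelling of weights is the extension graph of \cite{LLLM20} in other coordinates. Weight elimination follows the plan of \cite{EGH, Enn, LLL}. Detecting weights by the supports of patched modules goes back to \cite{GK, EG}.

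\medskip
\paragraph{\emph{\textbf{Overview of the paper.}}}
Section \ref{sec:weights} turns the combinatorics of weights and types into inequalities for the sup norm on $\Z^3$. Section \ref{sec:kisin} attaches a Frobenius matrix to every lift of $\rhobar$ of tame type. Section \ref{sec:rings} proves Theorem \ref{thm:introlocal}, and \S\ref{sec:appl} proves Theorem \ref{thm:main}. Two small tables are in the Appendix.

\subsection{Notation}
Let $E/\Q_p$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. For an $\cO$-algebra $R$ put $\Rbar=R/\varpi$. We write $a\sim b$ if $a$ is a unit multiple of $b$.

Put $G=G_{\Q_p}$, with inertia subgroup $I$. Let $G_\infty\subset G$ be the subgroup fixing a compatible system of $p$-power roots of $-p$. Put $e=p^6-1$, and let $\omega_6:I\to\cO^\times$ give the action on $(-p)^{1/e}$. Every tame inertial type of dimension three is a sum of powers of $\omega_6$. The cyclotomic character has Hodge--Tate weight $1$, and inertial types are covariant.

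The group $S_3$ acts on $\Q^3$ by $(sx)_i=x_{s^{-1}(i)}$, and we identify it with the corresponding permutation matrices. For $x\in\Q^3$ put $\langle x\rangle=x_1+x_2+x_3$ and $\|x\|=\max_i|x_i|$, and let $v^x$ be the diagonal matrix with entries $v^{x_i}$. Put $\one=(1,1,1)$ and $\eta=(1,0,-1)$. The \emph{gaps} of $y\in\Z^3$ are the integers $y_1-y_2$, $y_2-y_3$ and $p-(y_1-y_3)$.

We write $F(\lambda)$ for the irreducible $\F$-representation of $\GL_3(\F_p)$ with restricted highest weight $\lambda$. We write $\JH(\sigma)$ for the set of constituents of the reduction of an $E$-representation $\sigma$.

\section{Tame types and Serre weights}\label{sec:weights}

\subsection{Tame types}
For $s\in S_3$ and $\nu\in\Z^3$, let $x\in\frac1e\Z^3$ be the solution of
\begin{equation}\label{eq:point}
px=\nu+sx,
\end{equation}
and put $\tau(s,\nu)=\bigoplus_{i=1}^3\omega_6^{ex_i}$. We call $x$ the \emph{point} of $(s,\nu)$, and extend it to a sequence $(x_i)_{i\in\Z}$ by $x_{i-3}=x_i+1$.

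Let $R_s(\nu)$ be the corresponding Deligne--Lusztig representation of $\GL_3(\F_p)$, as in \cite{Her}. For $s=1$ it is a principal series. If $\tau=\tau(s,\nu)$ is multiplicity free, then $R_s(\nu)$ is irreducible and depends only on $\tau$, and we denote it by $\sigma(\tau)$.

\begin{lemma}\label{lem:gaps}
If the gaps of $\nu$ are at least $m\geq2$, then $x_i-x_{i+1}>(m-1)/p$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
Let $b$ be the maximum of $|x_i-x_j|$ for $1\leq i,j\leq3$. By \eqref{eq:point} we have $pb\leq p-m+b$, so $b<1$. By \eqref{eq:point} again, $p(x_i-x_j)$ differs from $\nu_i-\nu_j$ by less than $1$.
\end{proof}

\begin{defn}\label{defn:generic}
A semisimple $\rhobar:G\to\GL_3(\F)$ is \emph{$8$-generic} if $\rhobar|_I$ is the reduction of $\tau(s,\mu+\one)$ for some $s\in S_3$ and some $\mu\in\Z^3$ whose gaps are at least $8$.
\end{defn}

The condition of \cite[Definition 3.7]{LLLM18} implies this one: take for $\mu+\one$ the leading base $p$ digits of the three exponents of $\rhobar|_I$, in decreasing order.

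Until \S\ref{sec:appl} we fix such $\rhobar$, $s$ and $\mu$, and we let $z$ be the point of $(s,\mu+\one)$. Thus $p\geq24$ and $z_i-z_{i+1}>7/p$.

\subsection{Labels}
Consider the sets
\begin{align*}
\cC&=\{c\in\Z^3:\ \langle c\rangle=0,\ \text{the $c_i+i$ are all congruent modulo $3$}\},\\
\cD&=\{d\in\Z^3:\ \langle d\rangle=0,\ \text{the $d_i+i$ are distinct modulo $3$}\}.
\end{align*}

The set $\cC$ labels weights. Let $c\in\cC$ with $\|c\|\leq9$, and choose $k\in\Z$ such that
\[
y=\mu+\tfrac13\,s(\eta-c-k\one)
\]
is integral. The gaps of $y$ differ from those of $\mu$ by at most $(2\|c\|+2)/3<7$, so they are at least $2$. The map $(y_1,y_2,y_3)\mapsto(y_3+p,y_1,y_2)$ permutes the gaps. Let $y'$ be the image of $y$ under its $k$-th power, and put
\[
F_0(c)=F(y'_1-1,\,y'_2,\,y'_3+1),\qquad F_1(c)=F(y'_3+p-1,\,y'_2,\,y'_1-p+1).
\]
These weights lie in the lower and the upper alcove respectively. Adding $3$ to $k$ adds $(p-1)\one$ to $y'$, so they do not depend on $k$. Since $\langle y'\rangle=\langle\mu\rangle+(p-1)k$, the weight $F_a(c)$ determines $a$ and $c$.

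The set $\cD$ labels types. An element $d\in\cD$ defines a permutation $\pi=\pi_d$ of $\Z$ by
\[
\pi(i)=i+d_i\quad(1\leq i\leq3),\qquad \pi(i+3)=\pi(i)+3.
\]
Write $\pi(i)=q^{-1}(i)-3\kappa_i$ for $1\leq i\leq 3$, with $q\in S_3$ and $\kappa\in\Z^3$. Equivalently, $d=\eta-q\eta-3\kappa$. Put
\[
s_d=sq,\qquad\nu_d=\mu+s\kappa,\qquad\tau_d=\tau(s_d,\nu_d).
\]
The map $d\mapsto(s_d,\nu_d)$ is a bijection from $\cD$ to the set of pairs $(s',\nu)$ with $\langle\nu\rangle=\langle\mu\rangle$.

\begin{prop}\label{prop:JH}
The types $\tau_d$ with $\|d\|\leq7$ are multiplicity free and pairwise non-isomorphic. For these $d$, and with $a\in\{0,1\}$ and $c\in\cC$, we have
\begin{align*}
\JH(\sigma(\tau_d))&=\{F_a(c):\ \|c-d\|\leq2-a\},\\
W^?(\rhobar)&=\{F_a(c):\ \|c\|\leq1+a\}.
\end{align*}
\end{prop}

\begin{proof}
The point $y=\nu_d+s_d\xi$ has label $c=d+q(\eta-3\xi+\langle\xi\rangle\one)$. Taking $\xi=0$ shows that the gaps of $\nu_d$ are at least $2$. By Lemma \ref{lem:gaps}, the point $(x_i)_{i\in\Z}$ of $(s_d,\nu_d)$ is strictly decreasing, so $\tau_d$ is multiplicity free. The type determines this sequence up to a shift of the index, and $\langle x\rangle=\langle\mu\rangle/(p-1)$ fixes the shift. Then \eqref{eq:point} determines $s_d$ and $\nu_d$.

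For $\GL_3$, Jantzen's formula \cite[Theorem 5.2]{Her} says that the reduction of $R_{s_d}(\nu_d)$ has the constituents of six Weyl modules, attached to six points $y=\nu_d+s_d\xi$. For $\xi=(0,0,0)$, $(1,0,0)$, $(0,0,-1)$ the Weyl module has the two constituents $F_1(c)$ and $F_0(c)$, where $c$ is the label of $y$. For $\xi=(1,0,-1)$, $(0,1,0)$, $(0,-1,0)$ it is $F_0(c)$. In the first case $q^{-1}(c-d)$ runs through the cyclic permutations of $\eta$, and in the second through those of $-2\eta$.

On the other hand, for any $c\in\cC$ the entries of $c-d$ are distinct modulo $3$ and have sum zero. So if $\|c-d\|=m\leq2$, then $c-d$ is a permutation of $m\eta$. Two permutations of $m\eta$ can both occur only if they differ cyclically. This gives the first formula.

By definition, $W^?(\rhobar)$ is the image of $\JH(\sigma(\tau_0)\otimes\det)$ under Herzig's operator $F(\lambda)\mapsto F(\lambda_3-2,\lambda_2-p,\lambda_1-2p+2)$. This operator sends $F_a(c)\otimes\det$ to $F_{1-a}(c)$, which gives the second formula.
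\end{proof}

\begin{rmk}\label{rmk:reachable}
In \cite{LLLM18}, $F(\lambda)$ is called reachable if $\lambda_1-\lambda_3\leq p-4$, or if $\lambda_1-\lambda_3\geq p+2$ and $\lambda_1-\lambda_2,\lambda_2-\lambda_3\leq p-6$. For $\|c\|\leq2$ the gaps of $y$ are at least $6$, so every weight in $W^?(\rhobar)$ is reachable.
\end{rmk}

\subsection{The graph of predicted weights}\label{sec:graph}
The labels of norm $1$ and $2$ are the cyclic permutations of $(1,0,-1)$ and of $(2,-2,0)$. The \emph{shadows} are the three weights $F_1(c)$ with $\|c\|=1$. The other six elements of $W^?(\rhobar)$ are \emph{obvious}.

An \emph{arrow} is an ordered pair $ij$ of distinct elements of $\{1,2,3\}$. To each predicted weight $V$ we attach three arrows:
\[
\fa(V)=\begin{cases}\{ij:\ c_i<c_j\}&\text{if $V=F_a(c)$ is obvious,}\\ \{13,21,32\}&\text{if $V$ is a shadow.}\end{cases}
\]
Table \ref{tab:weights} lists $\JH(\sigma(\tau_d))\cap W^?(\rhobar)$ for four values of $d$, as given by Proposition \ref{prop:JH}. The table remains valid when the indices $1,2,3$ are permuted cyclically.

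The first three rows and their cyclic permutations give nine types, which we call \emph{edges}. Each contains two predicted weights, its \emph{ends}. Six of the edges join the obvious weights in a hexagon, and each of the other three joins a shadow $F_1(c)$ to $F_0(c)$. The table shows:
\begin{equation}\label{eq:arrows}
\parbox{0.82\textwidth}{The sets $\fa(V)$ at the two ends of an edge differ by reversing one arrow. Different edges with a common end reverse different arrows.}
\end{equation}

\section{Kisin modules with descent datum}\label{sec:kisin}

In this section we attach a Frobenius matrix to each lift of $\rhobar$ of tame type. The descent datum is recorded as a grading, so that all tame types are treated together.

\subsection{Matrices}
Let $R$ be a ring and $f_1,f_2,f_3$ the standard basis of $R(\!(v)\!)^3$. Define $f_i$ for all $i\in\Z$ by $f_{i-3}=vf_i$. For $M\in\Mat_3(R(\!(v)\!))$ and $i,j\in\Z$, \emph{we write $M_{ij}\in R$ for the coefficient of $f_i$ in $Mf_j$}. Then $M_{i+3,j+3}=M_{ij}$, and these periodic matrices multiply by the usual rule. Put
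\[
\fI_R=\{M:\ M_{ij}=0\text{ for }i>j\}.
\]
This is the ring of matrices over $R[\![v]\!]$ that are upper triangular modulo $v$. For $M\in\fI_R$ we have $\det M\equiv M_{11}M_{22}M_{33}$ modulo $v$.

We identify $\pi=\pi_d$ with the matrix $f_j\mapsto f_{\pi(j)}$, which is $q^{-1}v^\kappa$. Then
\begin{equation}\label{eq:shape}
s_d^{-1}v^{\nu_d}=\pi\,s^{-1}v^{\mu}.
\end{equation}

\subsection{\'Etale $\varphi$-modules}
Let $\cM(\rho)$ be Fontaine's contravariant \'etale $\varphi$-module of $\rho|_{G_\infty}$, in the variable $v$ with $\varphi(v)=v^p$. Put $P=v+p$ and $u=v^{1/e}$. The module $\cM(\rho)[u]$ obtained by adjoining $u$ is the \'etale $\varphi$-module of $\rho$ over $\Q_p((-p)^{1/e})$. It is graded by $\frac1e\Z/\Z$, with $v^a\cM(\rho)$ in degree $a$. A lattice $\fM$ in it has \emph{height $\leq2$} if $P^2\fM\subset\varphi^*\fM\subset\fM$, where $\varphi^*\fM$ is the span of $\varphi(\fM)$.

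Since $\rhobar$ is a sum of representations induced from tame characters, $\cM(\rhobar)$ has a basis $\overline f_1,\overline f_2,\overline f_3$ in which $\varphi$ has matrix
\[
\Phi_0=t\,s^{-1}v^{\mu+\one},\qquad t\in\GL_3(\F)\text{ diagonal.}
\]
In the basis $(v^{-z_i}\overline f_i)$ of $\cM(\rhobar)[u]$ the matrix is the constant $v^z\Phi_0v^{-pz}=ts^{-1}$.

Let $B$ be a reduced, finite flat, local $\cO$-algebra with residue field $\F$, and let $\tau$ be a tame inertial type. We say that a lift $\rho:G\to\GL_3(B)$ of $\rhobar$ has \emph{type $\tau$} if each of its specializations to $\overline\Q_p$ is potentially semistable, with Hodge--Tate weights $(2,1,0)$ and inertial type $\tau$.

\begin{thm}[Kisin]\label{thm:kisin}
If $\rho$ has type $\tau$, then $\cM(\rho)[u]$ contains a unique finite free $\Z_p[\![u]\!]$-lattice $\fM$ of height $\leq2$. It is graded and stable under $B$, and it has the following properties.
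\begin{enumerate}
\item If $\fM/u\fM$ is nonzero in degree $-a$, then $\omega_6^{ea}$ occurs in $\tau$.
\item At every specialization of $B$ we have $\det\varphi\sim P^3$.
\item Suppose that $\rho$ is potentially crystalline, and put $\lambda=\prod_{n\geq0}\varphi^n(P/p)$. Over the open unit disc, $\fM[1/\lambda]$ has a $B$-linear derivation $\nabla$ over $\partial=v\frac{d}{dv}$ such that $\lambda\nabla$ has no poles, $\nabla\equiv0$ modulo $u$, and $\nabla\varphi=p\varphi\nabla$.
\end{enumerate}
\end{thm}

This is \cite[Corollary 1.3.15, Proposition 2.1.12, Lemma 2.1.15]{Kis06} for the field $\Q_p((-p)^{1/e})$, where Kisin's operator is $N_\nabla=-e\lambda\nabla$. After an unramified extension, the grading is the eigenspace decomposition of the tame descent datum. Part (1) expresses the equivariance of $(\fM/u\fM)[1/p]\cong D_{\mathrm{st}}(\rho^\vee)$; see also \cite[\S5]{CL}.

\subsection{The Frobenius matrix}

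\begin{lemma}\label{lem:monomial}
Every graded $\F[\![u]\!]$-lattice $\fN\subset\cM(\rhobar)[u]$ of height $\leq2$ has a basis of the form $(v^{-x_i}\overline f_i)_{1\leq i\leq3}$, with $0\leq z_i-x_i\leq2/(p-1)$.
\end{lemma}

\begin{proof}
Let $m_i=v^{-x_i}\overline f_i$ generate $\fN\cap\F(\!(u)\!)\overline f_i$, and put $\delta_i=z_i-x_i$. Then
\[
\varphi(m_i)\sim v^{p\delta_i-\delta_j}m_j,\qquad j=s^{-1}(i).
\]
Since $m_i$ is part of a basis of $\fN$, the vector $\varphi(m_i)$ is part of a basis of $\varphi^*\fN$. The height condition therefore gives $0\leq p\delta_i-\delta_j\leq2$. Applying this to the smallest and to the largest $\delta_i$ gives $0\leq\delta_i\leq2/(p-1)$.

As $2/(p-1)<7/p$, the $x_i$ are distinct modulo $\Z$. So the $m_i$ have nonzero images of distinct degrees in $\fN/u\fN$, and they form a basis.
\end{proof}

\begin{prop}\label{prop:matrix}
Suppose that $\rho:G\to\GL_3(B)$ is a lift of $\rhobar$ of tame type $\tau$. Then $\tau\cong\tau_d$ for some $d\in\cD$ with $\|d\|\leq3$. Moreover $\cM(\rho)$ has a basis lifting $(\overline f_i)$ in which $\varphi$ has matrix $A\,s_d^{-1}v^{\nu_d}$, where
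\begin{equation}\label{eq:A}
A\in\fI_B,\qquad A^*:=P^2A^{-1}\in\fI_B,\qquad\det A\sim P^3,
\end{equation}
and $A$ reduces to $A_0:=v\,t\,\pi_d^{-1}$ modulo $\fm_B$.
\end{prop}

\begin{proof}
Choose ideals $B=J_0\supset J_1\supset\dots\supset J_n=pB$ with $J_k/J_{k+1}=\F b_k$ and $b_0=1$. They induce a filtration of $\cM(\rho)[u]/p$ whose successive quotients are identified with $\cM(\rhobar)[u]$ by the $b_k$. Intersecting with $\fM/p\fM$ gives graded lattices $\fN_k\subset\cM(\rhobar)[u]$. They have height $\leq2$, because the matrix of $\varphi$ on $\fM/p\fM$ and its inverse are block triangular in an adapted basis.

Apply Lemma \ref{lem:monomial} to $\fN_k$. Since $\fN_k/u$ is a subquotient of $\fM/u\fM$, Theorem \ref{thm:kisin}(1) gives $\tau=\bigoplus_i\omega_6^{ex_i}$. The three intervals $[z_i-\frac{2}{p-1},z_i]$ are disjoint modulo $\Z$, so $\tau$ determines $x$. Hence all the $\fN_k$ are equal.

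Lift the basis of $\fN_0$ to homogeneous elements $m_i\in\fM$. The $b_km_i$ then give a basis of $\fN_k$ for each $k$. It follows that $(m_i)$ is a $B[\![u]\!]$-basis of $\fM$, and that $(v^{x_i}m_i)$ is a basis of $\cM(\rho)$ lifting $(\overline f_i)$. Let $\Phi$ be the matrix of $\varphi$ in the latter basis.

The $p$-th power map permutes the characters of $\tau$, so $\nu=px-s'x$ is integral for some $s'\in S_3$. Put $A=\Phi v^{-\nu}s'$. The matrix of $\varphi$ in the basis $(m_i)$ is
\begin{equation}\label{eq:C}
C=v^x\Phi v^{-px}=v^xAv^{-x}s'^{-1}.
\end{equation}
Since $x_1>x_2>x_3>x_1-1$, a matrix $M$ in the variable $v$ lies in $\fI_B$ if and only if $v^xMv^{-x}\in\Mat_3(B[\![u]\!])$. So the height condition gives $A,A^*\in\fI_B$. Theorem \ref{thm:kisin}(2) gives $\det A\sim P^3$, since $B$ is reduced.

Comparing determinants modulo $\fm_B$ gives $\langle\nu\rangle=\langle\mu\rangle$. So $(s',\nu)=(s_d,\nu_d)$ for some $d$, and $A\equiv A_0$ by \eqref{eq:shape}. The nonzero entries of $A_0$ and of $v^2A_0^{-1}$ are in the positions
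\begin{equation}\label{eq:units}
(i,\pi(i)+3)\qquad\text{and}\qquad(\pi(i)-3,i)
\end{equation}
respectively. Both matrices lie in $\fI_\F$, so $\|d\|\leq3$.
\end{proof}

Since $\tau_d$ is multiplicity free, these lifts are all potentially crystalline.

\section{Monodromy and potentially crystalline deformation rings}\label{sec:rings}

Throughout this section $\|d\|\leq3$, $\pi=\pi_d$, and $x$ is the point of $(s_d,\nu_d)$. Let $R^\square$ be the framed deformation ring of $\rhobar$, and $R_d=R^{\tau_d}$ its potentially crystalline quotient of type $\tau_d$ and weights $(2,1,0)$. By \cite[Theorem 3.3.8]{Kis08}, a nonzero $R_d$ is reduced, $\cO$-flat and equidimensional of dimension $13$.

\subsection{Monodromy condition}
We have $\|\kappa\|\leq1$, so the gaps of $\nu_d$ are at least $6$. Hence
\begin{equation}\label{eq:generic}
x_i-x_{i+1}>5/p,\qquad\text{and}\qquad x_i-x_j\in\Z_p^\times\ \text{ for }\ 0<|i-j|\leq12.
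\end{equation}
The inequality is Lemma \ref{lem:gaps}. For the second claim, write $x_i-x_j=x_{i'}-x_{j'}+k$ with $1\leq i',j'\leq3$ and $|k|\leq4$, and use $x\equiv-s_d^{-1}\nu_d$ modulo $p$.

Define a derivation $D$ on matrices by $D(M)=v^{-x}\,\partial(v^xMv^{-x})\,v^x$. In terms of entries,
\[
D(M)_{ij}=(x_i-x_j)M_{ij}.
\]

\begin{prop}\label{prop:monodromy}
The matrix $A$ of Proposition \ref{prop:matrix} satisfies $D(A)A^*\in P\fI_B+v^3\fI_B$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the matrix of $\nabla$ in the basis $(m_i)$. The relation $\nabla\varphi=p\varphi\nabla$ reads $\Gamma C=-\partial C+pC\varphi(\Gamma)$. With $C^*=P^2C^{-1}$ and $\Xi=P^2\Gamma$, it becomes
\begin{equation}\label{eq:fixed}
\Xi=-(\partial C)\,C^*+C\cdot p\,\varphi(P)^{-2}\varphi(\Xi)\cdot C^*.
\end{equation}
As a function of $\Xi$, the right side is a $u$-adic contraction of $u\Mat_3(B[1/p][\![u]\!])$.

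Put $g=e\min_i(x_i-x_{i+1})$, so that $5e<pg$ and $g<e$. By \eqref{eq:C}, $(\partial C)C^*=v^xD(A)A^*v^{-x}$. This is divisible by $u^g$, because $D(A)_{ii}=0$. Consider the ring
\[
\Lambda=\Big\{\sum_nb_nu^n\in B[1/p][\![u]\!]:\ p^{\lfloor n/2e\rfloor}b_n\in B\Big\}.
\]
It is $\varphi$-stable and $u$-adically closed, it contains $v^2/p$, and $\varphi(P)/p$ is a unit in it. If $\Xi\in u^g\Mat_3(\Lambda)$, then $\varphi(\Xi)\in v^5\Mat_3(\Lambda)$, so the last term of \eqref{eq:fixed} lies in $v^3\Mat_3(\Lambda)$. Thus the contraction preserves $u^g\Mat_3(\Lambda)$, and its fixed point lies there. We conclude that
\[
\Xi+(\partial C)\,C^*\in v^3\Mat_3(\Lambda).
\]

Elements of $\Lambda$ converge at $v=-p$, with values in $B[u]/(P)$. The matrix $\Xi$ vanishes there, since $\Gamma$ has at most a simple pole. So the entries of $(\partial C)C^*$ lie in the ideal $(P,v^3)$ of $B[\![u]\!]$. Now conjugate by $v^{-x}$ and take the part of degree zero.
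\end{proof}

\begin{cor}\label{cor:universal}
Suppose that $R=R_d\neq0$. There is a matrix $A\equiv A_0\pmod{\fm_R}$ satisfying \eqref{eq:A} over $R$, and a matrix $Q\in\fI_R$ with
\begin{equation}\label{eq:Q}
D(A)A^*\equiv PQ\pmod{v^3\fI_R}.
\end{equation}
Over each Artinian quotient of $R$, the matrix $A\,s_d^{-1}v^{\nu_d}$ gives the \'etale $\varphi$-module of the universal lift, in a basis lifting $(\overline f_i)$.
\end{cor}

\begin{proof}
The ring $R$ is reduced and the closed points of $\Spec R[1/p]$ are dense in $\Spec R$. By compactness, $R$ is the limit of a tower of quotients $B$ of the kind considered above. By the uniqueness in Theorem \ref{thm:kisin}, the free $B[\![u]\!]$-modules $\fM$ are compatible with base change along the tower. Choose the bases $(m_i)$ compatibly and pass to the limit.
\end{proof}

\subsection{Tangent spaces}
Write $\fI=\fI_\F$. Let $\ft=Z^1(G,\ad\rhobar)$ be the tangent space of $\Rbar^\square$, and $\ft_d\subset\ft$ that of $\Rbar_d$. A vector in $\ft$ is a lift of $\rhobar$ to $\F[\epsilon]$. In a basis lifting $(\overline f_i)$, its Frobenius matrix has the form
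\[
(1+\epsilon v^{-1}N)\,\Phi_0,\qquad N\in\Mat_3(\F(\!(v)\!)).
\]
Put $\psi(H)=\Phi_0\varphi(H)\Phi_0^{-1}$. A change of basis changes $v^{-1}N$ by an element of the image of $1-\psi$. The cokernel of $1-\psi$ is $H^1(G_\infty,\ad\rhobar)$, and the class of $v^{-1}N$ is the restriction of the cocycle. Let $\ft'\subset\ft$ be the subspace of vectors for which $N$ can be chosen in $\fI$.

\begin{lemma}\label{lem:polar}
The class of such an $N$ in $\fI/v\fI$ does not depend on the choice. The resulting linear map $\ft'\to\fI/v\fI$ has kernel of dimension at most $9$.
\end{lemma}

\begin{proof}
Let $\val(H)=\min\{z_i-z_j:H_{ij}\neq0\}$ be the $v$-adic valuation of $v^zHv^{-z}$. Then $\fI=\{\val\geq0\}$. We have $\val(\psi H)=p\val(H)$, because $v^z\Phi_0v^{-pz}$ is constant. If $H\notin\fI$, then $\val(H)<-7/p$ and so $\val(H-\psi H)<-7$. Hence an element of the image of $1-\psi$ that lies in $v^{-1}\fI$ already lies in $\fI$. This proves the first claim.

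A vector in the kernel has $v^{-1}N\in\fI$. Since $1-\psi$ is bijective on $\{\val>0\}$, its class is represented by a constant diagonal matrix. On these matrices $\psi$ acts by the permutation $s^{-1}$. So the image of the kernel in $H^1(G_\infty,\ad\rhobar)$ has dimension at most $h$, the number of cycles of $s$.

Next, restriction $H^1(G,\ad\rhobar)\to H^1(G_\infty,\ad\rhobar)$ is injective. It suffices to check this over $\Q_{p^6}$, where $\ad\rhobar$ is a sum of characters. None of them is cyclotomic, as $z_i-z_j\not\equiv1/(p-1)$ modulo $\Z$. For a non-cyclotomic character, restriction to the Kummer tower is injective on $H^1$ by \cite[Lemma 5.4.2]{GLS}.

Finally, $\rhobar$ has $h$ irreducible summands, so the coboundaries have dimension at most $9-h$.
\end{proof}

Each arrow thus gives a linear form on $\ft'$ which does not depend on any type:
\begin{gather*}
n_{12}=N_{12},\qquad n_{23}=N_{23},\qquad n_{31}=N_{34},\\
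n_{13}=N_{13},\qquad n_{21}=N_{24},\qquad n_{32}=N_{35}.
\end{gather*}
For $X\in R_d$, let $\mathrm dX$ denote its differential, a linear form on $\ft_d$.

\begin{lemma}\label{lem:tangent}
Suppose that $R_d\neq0$. Then $\ft_d\subset\ft'$, and the following hold on $\ft_d$.
\begin{enumerate}
\item $N_{ij}=0$ unless $i\leq\pi(j)$ and $\pi(i)\leq j$. Moreover $N_{11}+N_{22}+N_{33}=0$.
\item $\mathrm dA_{i,\pi(j)}\sim N_{ij}$ and $\mathrm dA^*_{\pi(i),j}\sim N_{ij}$.
\item $Q_{34}\in\fm_{R_d}$ and $\mathrm dQ_{34}\sim N_{34}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Specialize Corollary \ref{cor:universal} at a tangent vector, and compute $N$ in the resulting basis. Then $P=v$ and $A=(1+\epsilon v^{-1}N)A_0$, so
\[
A=v\,t\,\pi^{-1}+\epsilon\,Nt\pi^{-1},\qquad A^*=v\,\pi t^{-1}-\epsilon\,\pi t^{-1}N.
\]
This gives (2). Since $A$ and $A^*$ lie in $\fI_{\F[\epsilon]}$, it also gives the first part of (1). In particular $N_{ij}=0$ for $j-i<-3$. The second part of (1) follows from $\det A\sim v^3$.

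The matrix $\Delta=D(A_0)A_0^{-1}$ is constant and diagonal, with $\Delta_{ii}=x_i-x_{\pi(i)+3}$. By \eqref{eq:Q},
\[
Q\equiv vD(A)A^{-1}=v\Delta+\epsilon\,\big(D(N)-N+N\Delta-\Delta N\big)\pmod{v^2\fI_{\F[\epsilon]}}.
\]
The $(i,j)$ entry of the coefficient of $\epsilon$ is $(x_{\pi(i+3)}-x_{\pi(j)})N_{ij}$. For $-3\leq j-i\leq2$ we have $0<|\pi(i+3)-\pi(j)|\leq12$, so the first factor is nonzero in $\F$ by \eqref{eq:generic}. As $Q_{ij}=0$ for $i>j$, we get $N\in\fI$. Taking $(i,j)=(3,4)$ gives (3).
\end{proof}

\subsection{Explicit deformation rings}
We can now prove a more precise form of Theorem \ref{thm:introlocal}.

\begin{thm}\label{thm:edge}
Let $\tau_d$ be an edge with ends $V$ and $V'$, and suppose that $R_d\neq0$.
\begin{enumerate}
\item The form $n_\alpha$ vanishes on $\ft_d$ for every arrow $\alpha\notin\fa(V)\cup\fa(V')$.
\item $R_d\cong\cO[\![X,Y,t_1,\dots,t_{11}]\!]/(XY-p)$.
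\item The two smooth components of $\Spec\Rbar_d$ can be labelled $Z_{d,V}$ and $Z_{d,V'}$ so that $n_\alpha$ is nonzero on the tangent space of $Z_{d,V}$ for every $\alpha\in\fa(V)$, and likewise for $V'$.
\end{enumerate}
\end{thm}

\begin{proof}
A cyclic permutation of $d$ amounts to shifting all indices by one. This is conjugation by a matrix normalizing $\fI$, so it preserves \eqref{eq:A}, \eqref{eq:Q} and the proof of Lemma \ref{lem:tangent}. We may therefore assume that $d$ is one of the three rows of Table \ref{tab:rings}.

That table lists the pairs $(i,j)$ with $1\leq i\leq3$ and $0\leq j-i\leq2$ allowed by Lemma \ref{lem:tangent}(1). The only diagonal pair is $(2,2)$ in the first row, and the trace condition removes it. The four remaining pairs correspond to the arrows in $\fa(V)\cup\fa(V')$. This proves (1). By Lemma \ref{lem:polar}, the dual of $\ft_d$ is spanned by these four forms $n_\alpha$ together with nine others.

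We claim that the elements $X$ and $Y$ of Table \ref{tab:rings} satisfy $XY\sim p$. Setting $v=0$ in \eqref{eq:A} gives
\[
A_{ii}A^*_{ii}=p^2,\qquad A_{11}A_{22}A_{33}\sim p^3,\qquad A^*_{11}A^*_{22}A^*_{33}\sim p^3.
\]
The unit entries of $A$ and $A^*$ are given by \eqref{eq:units}, and $p$ is not a zero divisor.
\begin{itemize}
\item Let $d=(3,-2,-1)$. Then $A^*_{11}$ is a unit, so $A_{11}\sim p^2$ and $A_{22}A_{33}\sim p$.
\item Let $d=(1,2,-3)$. Then $A_{33}$ is a unit, so $A^*_{33}\sim p^2$ and $A^*_{22}A^*_{11}\sim p$.
\item Let $d=(2,0,-2)$. Then $A_{34}$ is a unit, and the $(3,4)$ entry of \eqref{eq:Q} is
\[
(x_3-x_4)\,A_{34}\,A^*_{44}=p\,Q_{34}.
\]
So $A^*_{11}=A^*_{44}\sim pQ_{34}$. Multiplying by $A_{11}$ gives $A_{11}Q_{34}\sim p$.
\end{itemize}
In each case $X$ and $Y$ lie in the maximal ideal. By Lemma \ref{lem:tangent}, their differentials are nonzero multiples of the forms $n_\alpha$ for the two opposite arrows in $\fa(V)\cup\fa(V')$.

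After rescaling $Y$, we see that $R_d$ is a quotient of $\cO[\![X,Y,t_1,\dots,t_{11}]\!]/(XY-p)$. This ring is a domain of dimension $13=\dim R_d$, which proves (2).

Hence $\dim\ft_d=13$, so the four forms $n_\alpha$ are linearly independent on $\ft_d$. The two components have tangent spaces $\ker\mathrm dX$ and $\ker\mathrm dY$, and (3) follows.
\end{proof}

For the last row of Table \ref{tab:weights} we need only one element of the deformation ring.

\begin{lemma}\label{lem:divisor}
Let $d=(2,-1,-1)$, and suppose that $R_d\neq0$. Then there is an element $Y\in\fm_{R_d}$ which divides $p$ and satisfies $\mathrm dY\sim n_{32}$. The same holds after a cyclic permutation of the indices.
\end{lemma}

\begin{proof}
Write the lower left $2\times2$ block of the $3\times3$ matrix $A$ as
\[
\begin{pmatrix}v\alpha&\gamma\\ v\zeta&v\beta\end{pmatrix},\qquad\alpha,\beta,\gamma,\zeta\in R_d[\![v]\!].
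\]
By \eqref{eq:units}, $\alpha(0)=A_{24}$ and $\beta(0)=A_{35}$ are units, while $\zeta(0)=A_{34}$ is not. The adjugate of $A$ is a unit times $PA^*$, so the determinant of the block vanishes at $v=-p$. Hence $\gamma(-p)\zeta(-p)\sim p$.

Take $Y=\zeta(-p)$. Since $Y\equiv A_{34}$ modulo $p$ and $\pi(5)=4$, Lemma \ref{lem:tangent}(2) gives $\mathrm dY\sim N_{35}=n_{32}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Global setup}\label{sec:setup}
The setting is that of \cite[\S7]{EGH} and \cite[\S7.1]{LLLM18}. Let $F$ be a CM field in which $p$ splits completely, with maximal totally real subfield $F^+\neq\Q$. Fix a unitary group in three variables for $F/F^+$, compact at infinity and quasi-split at all finite places.

Let $\Sigma$ contain one place of $F$ above each $p$-adic place of $F^+$. A Serre weight is an irreducible $\F$-representation $V=\bigotimes_{w\in\Sigma}V_w$ of $\GL_3(\F_p)^\Sigma$. We write $V\in W(\rbar)$ if the Hecke eigensystem of $\rbar$ occurs in the algebraic automorphic forms of weight $V$ and some level prime to $p$. The normalization is such that $F(\lambda)$ corresponds to Hodge--Tate weights $\lambda+(2,1,0)$. We call $\rbar$ automorphic if $W(\rbar)\neq\emptyset$.

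From now on $\rbar$ is as in Theorem \ref{thm:main}. Put $\rhobar_w=\rbar|_{G_{F_w}}$, and let $W^?(\rbar)$ be the set of $V$ with $V_w\in W^?(\rhobar_w)$ for all $w\in\Sigma$.

The Taylor--Wiles conditions are that the image of $\rbar$ contains $\GL_3(\F_0)$ for a subfield $\F_0$ with more than $9$ elements, and that $\zeta_p\notin\overline F{}^{\ker\ad\rbar}$. They make $\rbar|_{G_{F(\zeta_p)}}$ absolutely irreducible. Since $p\geq8$, its image is then adequate \cite[Appendix]{Tho}.

We use two standard facts.

\begin{prop}\label{prop:lifts}
Let $V\in W(\rbar)$ and $w\in\Sigma$. Suppose that $V_w\in\JH(R_{s'}(\nu))$, where either $s'=1$ or $\tau(s',\nu)$ is multiplicity free. Then, after enlarging $E$, the representation $\rhobar_w$ has a lift to $\cO$ of type $\tau(s',\nu)$.
\end{prop}

Indeed, at small level the space of automorphic forms is an exact functor of the coefficients. So the eigensystem of $\rbar$ lifts to characteristic zero, with coefficients in $R_{s'}(\nu)$ at $w$ and in principal series at the other places of $\Sigma$. Local--global compatibility at $w$ gives the lift. See \cite[\S7]{EGH} and \cite[\S4.2]{LLL}.

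\begin{thm}[Taylor--Wiles--Kisin patching]\label{thm:patching}
There are a complete local Noetherian flat $\cO$-algebra $R^p$ with residue field $\F$, and an exact $\cO$-linear functor $M_\infty$ from finitely generated $\cO[\GL_3(\F_p)^\Sigma]$-modules to finitely generated modules over
\[
R_\infty=\Big(\widehat{\bigotimes}_{w\in\Sigma}R^\square_{\rhobar_w}\Big)\widehat\otimes R^p,
\]
with the following properties.
\begin{enumerate}
\item $M_\infty(V)\neq0$ for some Serre weight $V$, and every such $V$ lies in $W(\rbar)$.
\item Let $\tau=(\tau_w)$ be a tuple of multiplicity free tame types, and let $\sigma^\circ$ be a lattice in $\sigma(\tau)=\bigotimes_w\sigma(\tau_w)$. Then $M_\infty(\sigma^\circ)$ is either zero or a maximal Cohen--Macaulay module over $R_\infty(\tau)=\big(\widehat{\bigotimes}_wR^{\tau_w}_{\rhobar_w}\big)\widehat\otimes R^p$.
\end{enumerate}
\end{thm}

See \cite[\S\S2 and 4]{CEGGPS}, and \cite[Appendix A]{LLLM23} for arbitrary level away from $p$. The construction needs no explicit knowledge of the rings $R^{\tau_w}$.

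\subsection{Weight elimination}

\begin{prop}\label{prop:elimination}
We have $W(\rbar)\subset W^?(\rbar)$.
\end{prop}

\begin{proof}
Let $V\in W(\rbar)$ and $w\in\Sigma$. The weight $V_w$ is a constituent of some principal series. By Propositions \ref{prop:lifts} and \ref{prop:matrix}, this principal series is $\sigma(\tau_d)$ for some $d$ with $\|d\|\leq3$. By Proposition \ref{prop:JH}, $V_w=F_a(c)$ with $\|c\|\leq5$.

Let $d'=c+(2-a)\eta'$, where $\eta'$ is any permutation of $\eta$. Then $d'\in\cD$ and $\|d'\|\leq7$, and $V_w\in\JH(\sigma(\tau_{d'}))$. The same three propositions give $\|d'\|\leq3$. As this holds for all six choices of $\eta'$, we get $\|c\|\leq1+a$.
\end{proof}

\subsection{Existence of weights}
Call $V$ \emph{visible} if $M_\infty(V)\neq0$. Visible weights exist, and they lie in $W(\rbar)\subset W^?(\rbar)$. It remains to show that every predicted weight is visible.

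For each $\tau$ fix a lattice $\sigma^\circ$, and put $M_\tau=M_\infty(\sigma^\circ)$. By exactness,
\begin{equation}\label{eq:support}
\Supp(M_\tau/\varpi)=\bigcup_{V\in\JH(\sigma(\tau))\cap W^?(\rbar)}\Supp M_\infty(V).
\end{equation}
Every predicted local weight is an end of some edge. So \eqref{eq:support} and Theorem \ref{thm:patching}(2) give:
\begin{equation}\label{eq:image}
\parbox{0.82\textwidth}{If $V\in W^?(\rbar)$ and $V_w$ is an end of the edge $\tau_d$, then the image of $\Supp M_\infty(V)$ in $\Spec R^\square_{\rhobar_w}$ lies in $\Spec\Rbar_d$.}
\end{equation}

\begin{lemma}\label{lem:edges}
Suppose that every $\tau_w$ is an edge and that $M_\tau\neq0$. For each $w$ choose an end $V_w$ of $\tau_w$, taking the shadow whenever there is one. Then $V=\bigotimes_wV_w$ is visible.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:edge}(2), the ring $R=\widehat{\bigotimes}_wR^{\tau_w}$ is a flat complete intersection over $\cO$, with reduced special fiber and regular generic fiber. It is therefore normal, and hence a domain. A system of parameters of $R^p/\varpi$ makes $R_\infty(\tau)$ finite over a power series ring over $R$ of the same dimension. The module $M_\tau$ has full dimension, so it is faithful over this domain. Hence $\Supp M_\tau\to\Spec R$ is surjective.

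Let $Z_w$ be the component of $\Spec\Rbar{}^{\tau_w}$ attached to $V_w$ by Theorem \ref{thm:edge}(3). Choose a point of $\Supp M_\tau$ that maps to the generic point of $Z_w$ for every $w$. By \eqref{eq:support} it lies in $\Supp M_\infty(V')$ for some $V'$, where each $V'_w$ is an end of $\tau_w$.

Suppose that $V'_w\neq V_w$ for some $w$. By the choice of $V_w$, the weight $V'_w$ is obvious, so it is an end of a second edge $\tau_{d'}$. By \eqref{eq:image}, the reduced scheme $Z_w$ is contained in $\Spec\Rbar_{d'}$. Let $\alpha$ be the arrow in $\fa(V_w)\setminus\fa(V'_w)$. Then $n_\alpha$ is nonzero on the tangent space of $Z_w$. But it vanishes on $\ft_{d'}$, by \eqref{eq:arrows} and Theorem \ref{thm:edge}(1). This contradiction shows that $V'=V$.
\end{proof}

\begin{lemma}\label{lem:obvious}
There is a visible weight $V$ such that every $V_w$ is obvious.
\end{lemma}

\begin{proof}
Choose a visible $V$ with the fewest shadow components, and suppose that $V_{w_0}$ is a shadow. By cyclic symmetry we may assume that $V_{w_0}=F_1(1,0,-1)$. Let $\tau_{w_0}=\tau_{(2,-1,-1)}$. For $w\neq w_0$ let $\tau_w$ be an edge with end $V_w$, chosen in the hexagon if $V_w$ is obvious. Then $M_\tau\neq0$.

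Let $Y\in R^{\tau_{w_0}}$ be the element of Lemma \ref{lem:divisor}. By Krull's principal ideal theorem, $\Supp(M_\tau/Y)$ contains a prime $\mathfrak q$ of dimension at least $\dim R_\infty(\tau)-1$. Since $Y$ divides $p$, the prime $\mathfrak q$ contains $\varpi$, so it is a minimal prime of $\Rbar_\infty(\tau)$. By flatness it lies over the generic point of a reduced irreducible component $Z$ of $\Spec\Rbar{}^{\tau_{w_0}}$. This component has dimension $12$, and $Y$ vanishes on it. So $n_{32}$ vanishes on its tangent space.

By \eqref{eq:support}, $\mathfrak q\in\Supp M_\infty(V')$ for some $V'\in\JH(\sigma(\tau))\cap W^?(\rbar)$. At each place where $V$ is obvious, so is $V'$. By minimality $V'_{w_0}$ is a shadow, and Table \ref{tab:weights} gives $V'_{w_0}=F_1(1,0,-1)$.

By \eqref{eq:image}, $Z$ is then one of the two components of $\Spec\Rbar_{(2,0,-2)}$. The arrow $32$ belongs to both ends of that edge. So $n_{32}$ is nonzero on the tangent space of $Z$ by Theorem \ref{thm:edge}(3), which is a contradiction.
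\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the weight given by Lemma \ref{lem:obvious}. Lemma \ref{lem:edges}, applied with every $\tau_w$ in the hexagon, lets us replace any component of a visible weight with obvious components by a neighbor in the hexagon. Hence every weight with obvious components is visible.

Now let $V\in W^?(\rbar)$ be arbitrary. For each $w$ choose an edge $\tau_w$ with end $V_w$, in the hexagon if $V_w$ is obvious. Every edge has an obvious end, so $M_\tau\neq0$. By Lemma \ref{lem:edges}, $V$ is visible. Thus $W^?(\rbar)\subset W(\rbar)$, and Proposition \ref{prop:elimination} gives the other inclusion.
\end{proof}

\section{Appendix: Tables}

\begin{table}[ht]
\caption{Predicted weights in four types, with their arrows}\label{tab:weights}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$d$ & $V\in\JH(\sigma(\tau_d))\cap W^?(\rhobar)$ & $\fa(V)$\\
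\hline\hline
$(2,0,-2)$ & $F_0(1,0,-1)$ & $21,\ 31,\ 32$\\
 & $F_1(1,0,-1)$ (shadow) & $21,\ 13,\ 32$\\
\hline
$(3,-2,-1)$ & $F_0(1,0,-1)$ & $21,\ 31,\ 32$\\
 & $F_1(2,-2,0)$ & $21,\ 31,\ 23$\\
\hline
$(1,2,-3)$ & $F_0(1,0,-1)$ & $21,\ 31,\ 32$\\
 & $F_1(0,2,-2)$ & $12,\ 31,\ 32$\\
\hline\hline
$(2,-1,-1)$ & $F_0(1,0,-1)$ & $21,\ 31,\ 32$\\
 & $F_1(1,0,-1)$ (shadow) & $21,\ 13,\ 32$\\
 & $F_1(2,-2,0)$ & $21,\ 31,\ 23$\\
 & $F_0(0,-1,1)$ & $21,\ 13,\ 23$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Tangent directions and the relation $XY\sim p$ for the edges}\label{tab:rings}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $\pi(1),\pi(2),\pi(3)$ & allowed $(i,j)$ & $X,\ Y$ & $\mathrm dX,\ \mathrm dY$\\
\hline\hline
$(2,0,-2)$ & $3,2,1$ & $(1,3),(2,2),(2,4),(3,4),(3,5)$ & $A_{11},\ Q_{34}$ & $n_{13},\ n_{31}$\\
\hline
$(3,-2,-1)$ & $4,0,2$ & $(2,3),(2,4),(3,4),(3,5)$ & $A_{22},\ A_{33}$ & $n_{23},\ n_{32}$\\
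\hline
$(1,2,-3)$ & $2,4,0$ & $(1,2),(2,4),(3,4),(3,5)$ & $A^*_{22},\ A^*_{11}$ & $n_{12},\ n_{21}$\\
\hline
\end{tabular}

\smallskip
The differentials are given up to nonzero scalars.
\end{table}

\end{document}
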